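\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Martin's Axiom and Normal Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\MA(\kappa)$ makes every normal, locally compact, locally connected space $\kappa$-collectionwise Hausdorff. Consequently $\MA+\neg\mathrm{CH}$ implies that separable normal manifolds are $\omega_1$-compact, which answers a question of Nyikos. If in addition $2^{\aleph_0}=\aleph_2$, in particular under PFA, all normal manifolds are collectionwise Hausdorff.
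\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 54A35, 54D15, 54D45, 03E50, 54D05, 54D20.}
\footnotetext{Key words and phrases: Martin's Axiom, manifold, normal, collectionwise Hausdorff, locally compact, locally connected, $\omega_1$-compact, diamond.}}

\section{Introduction}

All our spaces are Hausdorff. A \emph{manifold} is a connected, locally Euclidean space; it need not be metrizable. A collection of sets is \emph{separated} if its members can be enlarged to pairwise disjoint open sets, and a set of points is separated if the collection of its singletons is. A space is \emph{$\kappa$-collectionwise Hausdorff} if its closed discrete subspaces of size $\leq\kappa$ are separated, and \emph{collectionwise Hausdorff} if this holds for every $\kappa$. It is \emph{$\omega_1$-compact} if its closed discrete subspaces are countable.

M.~E.~Rudin asked whether every normal manifold is collectionwise Hausdorff. Nyikos singled out a special case: \emph{is every separable normal manifold $\omega_1$-compact?} Both questions are recorded in \cite{Pearl}. Jones' Lemma answers the second positively if $2^{\aleph_0}<2^{\aleph_1}$. Both have positive answers under $V=L$ \cite{Fleissner} and under the Product Measure Extension Axiom \cite{Nyikos80}. These arguments apply just as well to arbitrary first countable normal spaces. They therefore cannot work under $\MA+\neg\mathrm{CH}$, which provides separable normal Moore spaces that are not $\omega_1$-compact. Nyikos raised the problem of showing that $\MA+\neg\mathrm{CH}$, or PFA, is at least \emph{consistent} with a positive answer to his question \cite{Pearl}. It turns out that these axioms imply a positive answer.

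\begin{main}\mbox{}
\begin{enumerate}
\item[1)] $\MA(\kappa)$ implies that every normal, locally compact, locally connected space is $\kappa$-collectionwise Hausdorff.
\item[2)] $\MA(\omega_1)$ implies that every separable normal manifold is $\omega_1$-compact.
\item[3)] $\MA+2^{\aleph_0}=\aleph_2$, and hence PFA, implies that every normal manifold is collectionwise Hausdorff.
\end{enumerate}
\end{main}

No large cardinals are involved, and the first clause puts no restriction on character or tightness. The set theory we need is the following; see \cite{Jech} for the first two items.

\begin{description}
\item[$\MA(\kappa)$] ($\kappa$ an infinite cardinal). In a partial order with the countable chain condition, any $\kappa$ dense sets are met by a filter. This implies $2^\kappa=2^{\aleph_0}$, and so $\kappa<2^{\aleph_0}$. $\MA$ is $\MA(\kappa)$ for all infinite $\kappa<2^{\aleph_0}$.
\item[PFA] (the Proper Forcing Axiom). It implies $\MA+2^{\aleph_0}=\aleph_2$.
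\item[$\diamondsuit(E)$] ($E$ stationary in a regular uncountable $\kappa$). There are functions $f_\delta:\delta\to\omega\times2$, $\delta\in E$, such that for each $f:\kappa\to\omega\times 2$ the set $\{\delta\in E: f|\delta=f_\delta\}$ is stationary. We shall get this from a theorem of Shelah \cite{Shelah}.
\end{description}

Section 2 contains the proofs of the first two clauses of the Main Theorem. In Section 3 we use $\diamondsuit(E)$ to handle closed discrete sets of size continuum, which gives the third. Sections 4 and 5 apply the first clause to paracompactness and to hereditarily normal spaces.

\section{Separating closed discrete sets in locally connected spaces}

Reed and Zenor \cite{RZ} discovered that local compactness and local connectedness together strengthen normality: in ZFC, normal Moore spaces with these two properties are metrizable. Alster and Zenor \cite{AZ} showed that discrete collections of compact sets are separated in \emph{perfectly} normal, locally compact, locally connected spaces. Gruenhage \cite{Gruenhage} proved that normal, locally compact, locally connected, \emph{submetacompact} spaces are paracompact.

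Without local connectedness, locally compact normal spaces are collectionwise Hausdorff under $V=L$ \cite{Watson}, and $\aleph_1$-collectionwise Hausdorff in suitable extensions by a Souslin tree \cite{DT}. Under $\MA(\omega_1)$ this fails, but Gruenhage and Koszmider \cite{GK} proved from that axiom that normal, locally compact, \emph{metalindel\"of} spaces are paracompact. We assume neither perfectness nor any covering property.

\begin{thm}\label{thm:MA}
Assume $\MA(\kappa)$. In a normal, locally compact, locally connected space, every discrete collection of at most $\kappa$ closed Lindel\"of sets is separated.
\end{thm}

Clause 1) of the Main Theorem is the case of singletons. Most of the work goes into an apparently weaker statement.

\begin{thm}\label{thm:stat}
Let $\kappa$ be regular and uncountable, and assume $\MA(\kappa)$. Let $X$ be normal, locally compact and locally connected. Suppose $E\subseteq\kappa$ is stationary and $D=\{x_\alpha:\alpha\in E\}$ is a closed discrete set of distinct points of $X$. Then $\{x_\alpha:\alpha\in B\}$ is separated for some stationary $B\subseteq E$.
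\end{thm}

We shall find one open set which contains stationarily many of the points and misses the boundary of a fixed neighbourhood of each of them. Its components will then separate those points. This use of components goes back to \cite{RZ}. The combination of normality with a decomposition into countably many pieces by Martin's Axiom is in the spirit of \cite{GK}.

Fix $\kappa$, $X$, $E$ and $D$ as in Theorem~\ref{thm:stat}. For each $\alpha\in E$, choose an open $N_\alpha$ containing $x_\alpha$ such that $\ol{N_\alpha}$ is compact and $\ol{N_\alpha}\cap D=\{x_\alpha\}$. Let $K_\alpha=\ol{N_\alpha}\setminus N_\alpha$.

Since $\kappa<2^{\aleph_0}$, we can choose distinct real numbers $r_\alpha$, $\alpha\in E$. Every real-valued function on the closed discrete set $D$ extends continuously over $X$, by Tietze's theorem. So for each $\xi\in E$ there is a continuous $g_\xi:X\to\mathbb R$ with
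\[
g_\xi(x_\alpha)=\frac1{|r_\alpha-r_\xi|}\qquad\text{for all $\alpha\in E$ with $\alpha>\xi$.}
\]
Let $Z_\alpha$ be the part of $K_\alpha$ that the earlier functions do not distinguish from $x_\alpha$:
\[
Z_\alpha=\{y\in K_\alpha: g_\xi(y)=g_\xi(x_\alpha)\text{ for all }\xi\in E\cap\alpha\}.
\]
Note that $Z_\alpha\cap N_\alpha=\emptyset$.

\begin{lem}\label{lem:compact}
Let $C\subseteq X$ be compact.
\begin{enumerate}
\item[a)] For each $\xi\in E$ there is an $\varepsilon>0$ such that $Z_\alpha\cap C=\emptyset$ whenever $\alpha\in E$, $\alpha>\xi$ and $|r_\alpha-r_\xi|<\varepsilon$.
\item[b)] $C$ meets $Z_\alpha$ for only countably many $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), note that $g_\xi$ is bounded on $C$, while for $\alpha>\xi$ it takes the value $1/|r_\alpha-r_\xi|$ at every point of $Z_\alpha$.

For b), let $Y=\{\alpha\in E:Z_\alpha\cap C\neq\emptyset\}$. By a), for each $\xi\in Y$ there is an open interval $I_\xi$ with rational endpoints which contains $r_\xi$ but no $r_\alpha$ with $\alpha\in Y$ and $\alpha>\xi$. If $\xi<\alpha$ are in $Y$, then $r_\alpha\in I_\alpha\setminus I_\xi$. Thus $\xi\mapsto I_\xi$ is one-to-one, and $Y$ is countable.
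\end{proof}

Call $A\subseteq E$ \emph{free} if $Z_\alpha\cap N_\delta=\emptyset$ for all $\alpha,\delta\in A$. Singletons are free. The next lemma is where the partial order comes in.

\begin{lem}\label{lem:free}
$E$ is the union of countably many free sets.
\end{lem}

\begin{proof}
Let $\mathbb P$ be the set of finite partial functions from $E$ to $\omega$ all of whose fibres are free, ordered by extension. For each $\alpha\in E$ the conditions with $\alpha$ in their domain are dense, since $\alpha$ may be given a value not yet used. The union of a filter meeting these $\kappa$ dense sets is a function from $E$ to $\omega$ with free fibres. So it suffices to check that $\mathbb P$ has the countable chain condition.

Let $p_\eta$, $\eta<\omega_1$, be distinct conditions. We may assume that their domains form a $\Delta$-system with root $R$, that they agree on $R$, and that the pairwise disjoint sets $a_\eta=\dom p_\eta\setminus R$ all have the same size $n\geq1$. List $a_\eta$ as $\{a_\eta(i):i<n\}$. A one-to-one $\omega_1$-sequence of ordinals has an increasing subsequence of length $\omega_1$. Hence we may also assume that $\eta\mapsto a_\eta(i)$ is strictly increasing for each $i<n$. For $\eta\neq\zeta$, the function $p_\eta\cup p_\zeta$ is a condition provided that
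\begin{equation}\label{eq:compatible}
Z_\alpha\cap N_\delta=\emptyset\quad\text{and}\quad Z_\delta\cap N_\alpha=\emptyset
\qquad\text{for all }\alpha\in a_\eta,\ \delta\in a_\zeta.
\end{equation}

The points $u_\eta=\langle r_{a_\eta(i)}:i<n\rangle$ of $\mathbb R^n$ are distinct, so one of them, say $u_\theta$, is a condensation point of the set of all of them. Choose countable ordinals $\eta_k>\theta$, $k<\omega$, such that $u_{\eta_k}\to u_\theta$.

By Lemma~\ref{lem:compact}b), there are only countably many $\delta$ such that $Z_\delta$ meets some $N_\alpha$ with $\alpha\in\bigcup_k a_{\eta_k}$. Choose $\zeta$, different from every $\eta_k$, such that $a_\zeta$ contains none of these $\delta$. The second half of \eqref{eq:compatible} then holds for $\eta=\eta_k$, whatever $k$ is.

Now let $C=\bigcup_{\delta\in a_\zeta}\ol{N_\delta}$, a compact set. For each $i<n$ we have $a_{\eta_k}(i)>a_\theta(i)$ for all $k$, and $r_{a_{\eta_k}(i)}\to r_{a_\theta(i)}$. Apply Lemma~\ref{lem:compact}a) with $\xi=a_\theta(i)$, for each $i<n$. It shows that for all large $k$, $Z_\alpha\cap C=\emptyset$ for every $\alpha\in a_{\eta_k}$. For such $k$ the first half of \eqref{eq:compatible} holds too, so $p_{\eta_k}$ and $p_\zeta$ are compatible.
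\end{proof}

\begin{lem}\label{lem:W}
There are a stationary $B\subseteq E$ and an open $W\subseteq X$ such that $x_\alpha\in W$ and $W\cap K_\alpha=\emptyset$ for every $\alpha\in B$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free} there is a stationary free $A\subseteq E$, and we may take it to consist of limit ordinals. By normality there is an open $U$ with
\[
\{x_\alpha:\alpha\in A\}\subseteq U\subseteq\ol U\subseteq\bigcup_{\delta\in A}N_\delta .
\]
Since $A$ is free, $\ol U\cap Z_\alpha=\emptyset$ for all $\alpha\in A$.

Fix $\alpha\in A$. If $y\in K_\alpha\cap\ol U$, then $y\notin Z_\alpha$. So there are $\xi\in E\cap\alpha$ and an open interval $I$ with rational endpoints such that $g_\xi(x_\alpha)\in I$ and $g_\xi(y)\notin\ol I$. The last condition holds on a neighbourhood of $y$, and $K_\alpha\cap\ol U$ is compact. Hence there is a finite set $t_\alpha$ of such pairs $(\xi,I)$ for which the open set
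\[
W_\alpha=U\cap\bigcap_{(\xi,I)\in t_\alpha}g_\xi^{-1}(I)
\]
contains $x_\alpha$ and misses $K_\alpha$. (If $t_\alpha$ is empty, $W_\alpha=U$.)

The finitely many ordinals occurring in $t_\alpha$ are bounded below $\alpha$. By the Pressing Down Lemma, a single $\gamma<\kappa$ bounds them for stationarily many $\alpha\in A$. For these $\alpha$ there are fewer than $\kappa$ possibilities for $t_\alpha$. So $t_\alpha$, and therefore $W_\alpha$, is constant on some stationary $B\subseteq A$. Let $W$ be the common value of the $W_\alpha$.
\end{proof}

So far local connectedness has played no role.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Take $B$ and $W$ from Lemma~\ref{lem:W}. For $\alpha\in B$, let $V_\alpha$ be the component of $x_\alpha$ in $W$. It is open, because $X$ is locally connected. Since $W$ misses $K_\alpha$, the set $W\cap N_\alpha=W\cap\ol{N_\alpha}$ is clopen in $W$. Therefore $V_\alpha\subseteq N_\alpha$. If $\delta\in B$ and $\delta\neq\alpha$, then $x_\delta\notin N_\alpha$. Thus $V_\alpha$ and $V_\delta$ are different components of $W$, and so are disjoint.
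\end{proof}

To pass from stationary subsets to the whole collection, we look at a smallest counterexample. Reductions of this sort are familiar (compare \cite{Fleissner,Watson}), but we give the details. Part b) below is for use in Section 3. We need some elementary facts. In a normal space, countable discrete collections of closed sets are separated, and a separated discrete collection of closed sets can be separated by a \emph{discrete} collection of open sets \cite{Engelking}. A Lindel\"of subspace meets only countably many members of a discrete collection. In a locally compact space, each Lindel\"of subspace is included in an open $\sigma$-compact set.

\begin{lem}\label{lem:least}
Let $X$ be normal and locally compact. Suppose $X$ has an unseparated discrete collection of closed Lindel\"of sets, and let $\kappa$ be the least size of such a collection.
\begin{enumerate}
\item[a)] $\kappa$ is regular and uncountable. There are a stationary $E\subseteq\kappa$ and a closed discrete set $\{x_\delta:\delta\in E\}$ of distinct points such that $\{x_\delta:\delta\in B\}$ is unseparated for every stationary $B\subseteq E$.
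\item[b)] If $X$ is countably tight and $\kappa=\lambda^+$, where $\cf\lambda>\omega$, then $E$ can be taken to consist of ordinals of cofinality $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{F_i:i<\kappa\}$ be such a collection. By normality $\kappa>\omega$. Choose open $\sigma$-compact sets $O_i\supseteq F_i$, and for $J\subseteq\kappa$ let
\[
O(J)=\bigcup_{i\in J}O_i,\qquad t(J)=\{j<\kappa:F_j\cap\ol{O(J)}\neq\emptyset\}.
\]
Call $J$ \emph{full} if $t(J)\subseteq J$. We first observe:
\begin{quote}
$(*)$ $\kappa$ is not the union of a continuous increasing chain of full sets of size $<\kappa$.
\end{quote}
For suppose $\langle J_\nu\rangle$ were such a chain. We may assume $J_0=\emptyset$. By the minimality of $\kappa$, for each $\nu$ there are pairwise disjoint open sets $V^\nu_j\supseteq F_j$, $j\in J_{\nu+1}$. For $j\in J_{\nu+1}\setminus J_\nu$ put
\[
V_j=(V_j^\nu\cap O_j)\setminus\ol{O(J_\nu)}.
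\]
Then $F_j\subseteq V_j$ because $J_\nu$ is full, and the $V_j$, $j<\kappa$, are pairwise disjoint. This is a contradiction.

Suppose $\kappa$ is singular, and let $\mu=\cf\kappa$. Partition $\kappa$ into $\mu$ pieces of size $<\kappa$. Choose open sets $V_j\supseteq F_j$ so that, on each piece, they form a discrete collection. Then $s(i)=\{j:V_j\cap O_i\neq\emptyset\}$ has size at most $\mu$ for each $i$. Any $J$ such that $s(i)\subseteq J$ for all $i\in J$ is full, since $V_j$ misses $O(J)$ when $j\notin J$. For $\gamma<\kappa$ let $J_\gamma$ be the smallest such $J$ including $\gamma$. These sets form a continuous increasing chain, and $|J_\gamma|\leq|\gamma|+\mu<\kappa$. This contradicts $(*)$, so $\kappa$ is regular.

By $(*)$, the set $S$ of limit ordinals $\delta<\kappa$ which are not full is stationary. For $\delta\in S$, choose $j(\delta)\geq\delta$ and $x_\delta\in F_{j(\delta)}\cap\ol{O(\delta)}$. Let
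\[
E=\{\delta\in S:j(\gamma)<\delta\text{ for all }\gamma\in S\cap\delta\}.
\]
Then $E$ is stationary and $j$ is one-to-one on $E$. Hence the points $x_\delta$, $\delta\in E$, are distinct and form a closed discrete set.

Suppose $B\subseteq E$ is stationary and $\{x_\delta:\delta\in B\}$ is separated. Take a discrete collection of open sets $V_\delta\ni x_\delta$, $\delta\in B$. Each $V_\delta$ meets some $O_i$ with $i<\delta$. By pressing down, one $O_i$ meets uncountably many $V_\delta$. That is impossible, since $O_i$ is Lindel\"of. This proves a).

Now assume the hypotheses of b). If $J$ is infinite and $|J|<\lambda$, then $|t(J)|\leq|J|$. Otherwise we could take $|J|^+$ many $F_j$ with $j\in t(J)$ and, as $|J|^+<\kappa$, separate them by a discrete collection of open sets. All of these open sets would meet $O(J)$, whereas $O(J)$ can meet at most $|J|$ of them.

Next, if $J$ is the union of an increasing chain $\langle J_\nu\rangle$ whose length has uncountable cofinality, then $t(J)=\bigcup_\nu t(J_\nu)$ by countable tightness. Since $\cf\lambda>\omega$, it follows that $|t(\gamma)|\leq\lambda$ for every $\gamma<\kappa$. Thus
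\[
C=\{\delta<\kappa:t(\gamma)\subseteq\delta\text{ for all }\gamma<\delta\}
\]
is closed unbounded. By the same remark on chains, every $\delta\in C$ of uncountable cofinality is full. So all members of $E\cap C$ have cofinality $\omega$, and we replace $E$ by $E\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
Suppose the theorem fails for $X$, and let $\mu\leq\kappa$ be the least size of an unseparated discrete collection of closed Lindel\"of sets in $X$. Then $\MA(\mu)$ holds. Lemma~\ref{lem:least}a) and Theorem~\ref{thm:stat}, both applied to $\mu$, contradict each other.
\end{proof}

We can now answer Nyikos' question under $\MA(\omega_1)$, and so establish clause 2) of the Main Theorem.

\begin{cor}\label{cor:extent}
Assume $\MA(\omega_1)$. In a normal, locally compact, locally connected space, the closure of a subspace which is Lindel\"of or satisfies the countable chain condition is $\omega_1$-compact. In particular, separable normal manifolds are $\omega_1$-compact and collectionwise normal.
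\end{cor}

\begin{proof}
Let $Y$ be the subspace. By Theorem~\ref{thm:MA}, a closed discrete subset of $\ol Y$ of size $\aleph_1$ would be separated by a discrete collection of open sets. Each of these would meet $Y$, which either hypothesis on $Y$ rules out. For the last assertion, note that in an $\omega_1$-compact space every discrete collection of non-empty sets is countable.
\end{proof}

None of the three topological hypotheses can be omitted. Under $\MA(\omega_1)$ every set of $\aleph_1$ reals is a $Q$-set. The Cantor tree space and the tangent disc space built on such a set are then separable, perfectly normal, and not $\omega_1$-compact (see \cite{Tall84}). The first is locally compact and the second is locally connected. As for normality, Moore's surface is a separable manifold with a closed discrete subspace of size $2^{\aleph_0}$ (see \cite{Nyikos84}).

\section{Applications of $\diamondsuit$}

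A manifold has $2^{\aleph_0}$ points, so under $\MA$ Theorem~\ref{thm:MA} leaves just one cardinal to be dealt with. At that cardinal $\MA$ itself is not available. However, its effect on cardinal arithmetic often produces enough diamonds.

\begin{thm}\label{thm:full}
Assume $\MA$, and that $2^{\aleph_0}=\lambda^+$ where $\cf\lambda>\omega$. In a first countable, normal, locally compact, locally connected space, every discrete collection of closed paracompact sets is separated.
\end{thm}

Taking $\lambda=\aleph_1$ gives clause 3) of the Main Theorem. We shall use:

\begin{lem}[Shelah \cite{Shelah}]\label{lem:Shelah}
If $2^\lambda=\lambda^+$, and $E\subseteq\lambda^+$ is a stationary set of limit ordinals none of which has cofinality $\cf\lambda$, then $\diamondsuit(E)$ holds.
\end{lem}

The proof of the next lemma is Fleissner's diagonalization \cite{Fleissner}, carried out on a single stationary set.

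\begin{lem}\label{lem:diamond}
Let $\kappa$ be regular and uncountable, let $E\subseteq\kappa$ be stationary, and assume $\diamondsuit(E)$. If $\{x_\delta:\delta\in E\}$ is a closed discrete set of distinct points in a first countable normal space, then $\{x_\delta:\delta\in B\}$ is separated for some stationary $B\subseteq E$.
\end{lem}

\begin{proof}
Let $\{N(\delta,n):n<\omega\}$ be a base of open neighbourhoods of $x_\delta$, and let $\langle f_\delta:\delta\in E\rangle$ witness $\diamondsuit(E)$. For $\delta\in E$ and $i<2$, put
\[
U^i_\delta=\bigcup\{N(\alpha,n):\alpha\in E\cap\delta\text{ and }f_\delta(\alpha)=(n,i)\}.
\]
Let $c(\delta)=1$ if $x_\delta\in\ol{U^0_\delta}$, and $c(\delta)=0$ otherwise. By normality there are disjoint open sets $U^0$ and $U^1$ with $x_\delta\in U^{c(\delta)}$ for all $\delta\in E$. Choose $n_\delta$ with $N(\delta,n_\delta)\subseteq U^{c(\delta)}$. Take $f:\kappa\to\omega\times2$ such that $f(\delta)=(n_\delta,c(\delta))$ for $\delta\in E$, and let $B$ be the stationary set $\{\delta\in E:f|\delta=f_\delta\}$.

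Let $\delta\in B$. Then $U^i_\delta\subseteq U^i$ for $i<2$. If $c(\delta)=1$, then $x_\delta$ would belong to both $U^1$ and $\ol{U^0}$, which is impossible. So $c(\delta)=0$. This means that $x_\delta\notin\ol{U^0_\delta}$. It also gives $x_\delta\in U^0$, whence $x_\delta\notin\ol{U^1_\delta}$. Since $U^0_\delta\cup U^1_\delta=\bigcup_{\alpha\in E\cap\delta}N(\alpha,n_\alpha)$, the sets
\[
N(\delta,n_\delta)\setminus\ol{U^0_\delta\cup U^1_\delta},\qquad\delta\in B,
\]
are pairwise disjoint open neighbourhoods of the points $x_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $X$ be the space. A paracompact, locally compact space is a topological sum of Lindel\"of spaces. Replacing each member of the collection by its summands, we see that it is enough to separate discrete collections of closed Lindel\"of sets. The components of $X$ are clopen, so we may assume $X$ is connected.

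Then $|X|\leq2^{\aleph_0}$. Indeed, by Arhangel'ski\u\i's theorem each point has a neighbourhood of size at most $2^{\aleph_0}$. By first countability, a set of at most that size has closure of at most that size. Starting with a point and alternately taking such neighbourhoods and closures $\omega_1$ times, we obtain a non-empty clopen set of size at most $2^{\aleph_0}$.

Suppose some discrete collection of closed Lindel\"of sets is unseparated, and let $\kappa$ be the least size of one. Then $\kappa\leq2^{\aleph_0}$, and Theorem~\ref{thm:MA} excludes $\kappa<2^{\aleph_0}$. So $\kappa=\lambda^+$. Take $E$ and $\{x_\delta:\delta\in E\}$ from Lemma~\ref{lem:least}, with $E$ consisting of ordinals of cofinality $\omega$. By $\MA$ we have $2^\lambda=2^{\aleph_0}=\lambda^+$, so Lemma~\ref{lem:Shelah} yields $\diamondsuit(E)$. Lemma~\ref{lem:diamond} now contradicts the choice of the points $x_\delta$.
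\end{proof}

\section{Paracompactness in locally connected normal spaces}

Balogh \cite{Balogh} derived paracompactness theorems for locally compact spaces from $\MA(\omega_1)$, with collectionwise Hausdorff conditions among the hypotheses. Tall \cite{Tall14} removed such conditions by working in extensions by a coherent Souslin tree (see also \cite{DT}). For locally connected spaces, Theorem~\ref{thm:MA} lets us run the same argument under $\MA(\omega_1)$ alone.

\begin{thm}\label{thm:para}
Assume $\MA(\omega_1)$. Let $X$ be normal, locally compact and locally connected. If Lindel\"of subspaces of $X$ have Lindel\"of closures and $X$ includes no perfect pre-image of $\omega_1$, then $X$ is paracompact.
\end{thm}

We quote two results from \cite{Balogh}, in the form in which they are used in \cite[Section 2]{Tall14}.

\begin{lem}[Balogh]\label{lem:Balogh}
Let $X$ be a locally compact space which includes no perfect pre-image of $\omega_1$.
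\begin{enumerate}
\item[a)] $X$ is countably tight.
\item[b)] Assume $\MA(\omega_1)$, and that $X$ has Lindel\"of number at most $\aleph_1$. If $Y\subseteq X$ has size $\aleph_1$ and each point of $X$ has a neighbourhood whose intersection with $Y$ is countable, then $Y$ is a countable union of closed discrete subsets of $X$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:para}]
We may assume $X$ is connected, and we show it is Lindel\"of. Suppose not. Construct non-empty open $\sigma$-compact sets $O_\alpha$, $\alpha<\omega_1$, with $\ol{O_\alpha}\subseteq O_{\alpha+1}$, taking unions at limit ordinals. By countable tightness $\bigcup_\alpha O_\alpha$ is closed, and so equals $X$. No $O_\alpha$ is all of $X$, so by connectedness we may choose $x_\alpha\in\ol{O_\alpha}\setminus O_\alpha$. These points are distinct, and $O_\alpha$ contains only those $x_\beta$ with $\beta<\alpha$.

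By Lemma~\ref{lem:Balogh}b), there is a stationary set $E$ of limit ordinals such that $\{x_\alpha:\alpha\in E\}$ is closed discrete. By Theorem~\ref{thm:MA}, it is separated by a discrete collection of open sets $V_\alpha\ni x_\alpha$. Each $V_\alpha$ meets some $O_\beta$ with $\beta<\alpha$. By pressing down, one $O_\beta$ meets uncountably many $V_\alpha$, although it is Lindel\"of.
\end{proof}

\begin{cor}
PFA implies that a normal manifold is metrizable if and only if its separable closed subspaces are Lindel\"of and it includes no copy of $\omega_1$.
\end{cor}

\begin{proof}
A metrizable manifold is second countable, so the conditions are necessary. Conversely, Lindel\"of subspaces of a manifold are separable, so by the first condition they have Lindel\"of closures. Under PFA, each first countable perfect pre-image of $\omega_1$ includes a copy of $\omega_1$ \cite{BDFN}. Thus Theorem~\ref{thm:para} applies, and paracompact manifolds are metrizable.
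\end{proof}

\section{Hereditarily normal spaces}

The Cantor tree space on an uncountable $Q$-set is separable, locally compact and hereditarily normal, but not Lindel\"of. Theorem~\ref{thm:MA} shows that under $\MA(\omega_1)$ there is no locally connected space like it. We need:

\begin{lem}[Szentmikl\'ossy \cite{Sz}]\label{lem:Sz}
$\MA(\omega_1)$ implies that a compact space with no uncountable discrete subspace is hereditarily Lindel\"of.
\end{lem}

\begin{thm}\label{thm:T5}
Assume $\MA(\omega_1)$. A hereditarily normal, locally compact, locally connected space satisfying the countable chain condition is hereditarily Lindel\"of.
\end{thm}

\begin{proof}
Let $X$ be the space, and suppose $D\subseteq X$ is a discrete subspace of size $\aleph_1$. Then $D$ is closed in the open subspace $X\setminus(\ol D\setminus D)$, which is normal, locally compact and locally connected. By Theorem~\ref{thm:MA}, $D$ is separated, contrary to the countable chain condition. So $X$ has no uncountable discrete subspace. Apply Lemma~\ref{lem:Sz} to the one-point compactification of $X$.
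\end{proof}

For the corresponding theorem in Souslin tree extensions, where local connectedness is not needed, see \cite[Section 6]{Tall14}.

Kat\v etov \cite{Katetov} asked whether a compact space with hereditarily normal square must be metrizable. A positive answer is consistent \cite{LT}, but $\MA(\omega_1)$ yields a counterexample \cite{GN}. Under that axiom no counterexample is locally connected:

\begin{cor}
$\MA(\omega_1)$ implies that a locally connected compact space with hereditarily normal square is metrizable.
\end{cor}

\begin{proof}
Let $X$ be such a space. By \cite{Katetov}, a compact space with hereditarily normal square is perfectly normal, so $X$ satisfies the countable chain condition. Under $\MA(\omega_1)$ that condition is productive, so $X^2$ satisfies it too. By Theorem~\ref{thm:T5}, $X^2$ is hereditarily Lindel\"of. Hence $X$ has a $G_\delta$-diagonal and, being compact, is metrizable.
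\end{proof}

We have not decided whether the questions of Rudin and Nyikos have positive answers in ZFC. Under $\MA+\neg\mathrm{CH}$, Nyikos' question is settled by Corollary~\ref{cor:extent}. Rudin's is settled by Theorem~\ref{thm:full} except for two kinds of values of the continuum, and for those Theorem~\ref{thm:MA} leaves only closed discrete sets of size exactly $2^{\aleph_0}$.

\begin{prob}
Assume $\MA$, and that $2^{\aleph_0}$ is weakly inaccessible or is the successor of a singular cardinal of countable cofinality. Is every normal manifold collectionwise Hausdorff?
\end{prob}

Our proof also depends on the compactness of the boundaries $K_\alpha$, and so does not reach arbitrary discrete collections of closed sets.

\begin{prob}
Does PFA imply that every normal manifold is collectionwise normal?
\end{prob}

\end{document}
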